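\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bH}{\bar H}
\newcommand{\bZ}{\bar Z}

\begin{document}
\title{\bf Exact Extinction Rates and Logarithmic Corrections\\
for the Fast Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the extinction asymptotics of bounded solutions of
$u_\tau=\Delta(u^m/m)$ in $\R^n$ that lie below the singular Barenblatt
solution, for all $0<m<(n-2)/n$ and without symmetry assumptions. For every
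power-like gap between the initial datum and the singular solution we obtain
$\|u(\cdot,\tau)\|_\infty\sim K(T-\tau)^\theta|\log(T-\tau)|^\sigma$ with
explicit $\theta$ and $\sigma$. We also give necessary and sufficient conditions
for convergence to the self-similar profiles. The proofs rest on an equation of
KPP type for the Newtonian potential of the gap.
\end{abstract}

\section{Introduction}

This paper concerns the way in which solutions of the fast diffusion problem
\begin{equation}\label{fd}
u_\tau=\Delta(u^m/m)\quad\mbox{in }\R^n\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
vanish. We take $n\ge3$ and $0<m<m_c=(n-2)/n$, and write
\[
\mu=\frac2{1-m},\qquad d=n-\mu>0,\qquad \lambda_*=\sqrt{2d},\qquad
L=\mu+\lambda_*,\qquad m_*=\frac{n-4}{n-2}.
\]
The equation has the singular Barenblatt solution
$U(y,\tau)=(2d(T-\tau))^{\mu/2}|y|^{-\mu}$. Our data lie below it:
\begin{equation}\label{data}
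u_0\mbox{ is continuous and bounded},\qquad 0\le u_0(y)\le A|y|^{-\mu},
\qquad A=(2dT)^{\mu/2}.
\end{equation}

Fila, V\'azquez and Winkler \cite{FVW} discovered that the extinction rate is
governed by the gap $A|y|^{-\mu}-u_0$. Their theorem states that if $m<m_*$ and
the gap lies between two positive multiples of $|y|^{-l}$ for $|y|\ge1$, where
$\mu+2<l\le L$, then $\|u(\cdot,\tau)\|_\infty$ lies between two positive
multiples of $(T-\tau)^{\theta(l)}$, with
\[
\theta(l)=\frac{\mu}{2d}\Big(l-2+\frac{2d}{l-\mu}\Big).
\]
They conjectured that $l>L$ produces no smaller exponent, and left the range
$m_*\le m<m_c$ open. Fila and Winkler \cite{FW} later completed the results of
\cite{FVW} on the rate of approach to the singular profile. To our knowledge,
the exact order of $\|u(\cdot,\tau)\|_\infty$ for $m<m_*$ and $l\ge L$ has not
been found.

A second line of work treats perturbations of regular self-similar solutions.
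For the Barenblatt solutions see \cite{DS,BBDGV,BGV,FVWY,FKW}. Other profiles,
whose study goes back to \cite{King,V}, were shown to attract nearby solutions
by Daskalopoulos, King and Sesum \cite{DKS} when $m=(n-2)/(n+2)$, and by Hui
\cite{Hui} and Hui and Kim \cite{HK} for general $m$. The convergence theorems
of \cite{DKS,HK} for regular profiles assume that $u_0$ lies below a regular
self-similar solution and differs from one by a function in $L^1$ or in a
weighted $L^1$ space. The rate is then a pure power.

We find the exact rate for all $m\in(0,m_c)$ and all $l>\mu$. Only the mean
value $D(r)$ of $A|y|^{-\mu}-u_0(y)$ over the sphere $|y|=r$ matters.

\begin{theo}\label{T1}
Let $n\ge3$, $0<m<m_c$ and $l_*=\min\{L,n\}$, and let $u_0$ satisfy
\eqref{data}. Assume that, as $r\to\infty$,
\[
\mbox{either}\quad D(r)\sim c_0r^{-l}\ \mbox{ with }c_0>0,\ \mu<l\le l_*,
\qquad\mbox{or}\quad D(r)=O(r^{-l})\ \mbox{ with }l>l_*.
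\]
Then the extinction time is $T$, and there is $K\in(0,\infty)$ such that
\begin{equation}\label{rate}
\lim_{\tau\to T}\frac{\|u(\cdot,\tau)\|_\infty}
{(T-\tau)^{\theta}\,|\log(T-\tau)|^{\sigma}}=K,
\qquad \theta=\theta(\min\{l,l_*\}),
\end{equation}
where $\sigma$ is given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & l<l_* & l=l_* & l>l_*\\ \hline
m<m_*\quad(l_*=L<n) & 0 & \mu/(2\lambda_*) & 3\mu/(2\lambda_*)\\
m=m_*\quad(l_*=L=n) & 0 & 0 & \mu/4\\
m>m_*\quad(l_*=n<L) & 0 & -\mu/d & 0
\end{array}
\]
If $l\le l_*$ and $r^lD(r)$ only stays between two positive constants for large
$r$, then so does the quotient in \eqref{rate} for $\tau$ near $T$.
\end{theo}

The four entries with $\sigma\ne0$ appear to be new rates. In the other entries
the power is known, under pointwise or integrability hypotheses, from the papers
quoted above. There the new point is that the limit exists under a condition on
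$D$ alone.

The theorem also corrects the endpoint $l=L$ of \cite[Theorem~1.1]{FVW}, where
the upper bound fails by a power of the logarithm. The supersolution of
\cite[Lemma~5.1]{FVW} requires two distinct characteristic roots, and these
merge at $l=L$. (We quote the arXiv version.) Finally, by comparison with the
datum $\min\{\|u_0\|_\infty,A|y|^{-\mu}\}$, the last column is the optimal upper
bound in the whole class \eqref{data}.

Theorem~\ref{T1} follows from a more general result for the rescaled problem,
which characterizes the basins of attraction of the self-similar profiles. We
state it in Section~2. Section~3 collects the tools, Sections~4--6 contain the
proof, and Section~7 lists some remaining questions.

\medskip\noindent{\sc Notations.} Condition \eqref{data} is always assumed. The
cases $m<m_*$, $m=m_*$, $m>m_*$ correspond to $\lambda_*<d$, $\lambda_*=d$,
$\lambda_*>d$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ lies
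between positive constants. Constants $C$ may depend on the solution. A bar
denotes the mean value over $S^{n-1}$.

\section{The rescaled flow and its potential}

We use the following standard facts. Problem \eqref{fd} has a solution
$u\in C([0,\infty);L^1_{loc})$ with $u_\tau\in L^1_{loc}$ for $\tau>0$, and
comparison holds in this class \cite{HP}. Since $\mu<n$, the class contains $U$,
so $0\le u\le U$. Bounded solutions are positive and smooth until they vanish
identically \cite{V}. Locally bounded solutions have an interior modulus of
continuity depending only on their bound \cite{DGV}.

We work on the cylinder $\cC=\R\times S^{n-1}$, as in \cite{DKS}, and set
\[
s=\log|y|,\quad\omega=\frac y{|y|},\quad t=\frac1{2d}\log\frac T{T-\tau},\qquad
g=1-\frac uU,\qquad H=\frac{(-\Delta)^{-1}(U-u)}{|y|^2\,U}.
\]
Here $(-\Delta)^{-1}$ is the Newtonian potential, which converges because
$2<\mu<n$. We have $0\le g\le1$ and $0<H\le H_{\max}:=1/((\mu-2)d)$. The function
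\[
(-\Delta)^{-1}(U-u)(\tau)-(-\Delta)^{-1}(U-u)(0)+\frac1m\int_0^\tau(U^m-u^m)
\]
is harmonic in $\R^n$ and is $O(|y|^{2-\mu})$, so it is zero. Put $b=n+2-2\mu$ and
\begin{gather*}
\cA=\Delta_{\cC}+b\,\partial_s-(\mu-2)d,\qquad
\cL=\cA+\mu d=\Delta_{\cC}+b\,\partial_s+2d,\\
\phi(g)=\frac{1-(1-g)^m}m,\qquad N(g)=\phi(g)-g.
\end{gather*}
In the new variables we obtain
\begin{equation}\label{H}
-\cA H=g,\qquad H_t=\mu dH-\phi(g)=\cL H-N(g),\qquad g_t=\cA\phi(g)+\mu dg.
\end{equation}
The series $\phi(g)=g+g^2/\mu+\dots$ has positive coefficients and
$\phi(1)=1/m$. Hence $0\le N(g)\le Cg^2$ and $g\le\phi(g)\le g/m$. By Newton's
formula for radial potentials,
\begin{equation}\label{k}
\bH=k*\bar g,\qquad k(s)=\frac1{n-2}\min\{e^{-ds},e^{(\mu-2)s}\}.
\end{equation}
Let $H_0=H(\cdot,0)$. Since $N\ge0$, Duhamel's formula gives
\begin{equation}\label{h}
\bH(s,t)\le h(s,t):=e^{t\cL}\bH_0(s)
=\frac{e^{2dt}}{\sqrt{4\pi t}}\int_\R e^{-(s+bt-s')^2/4t}\,\bH_0(s')\,ds'.
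\end{equation}
If $\bH_0(+\infty)=0$, then \eqref{h} excludes $g(\cdot,t)\equiv1$, so the
extinction time is exactly $T$. From now on we only consider solutions with
extinction time $T$.

\subsection{Main result for the rescaled problem}

Given a function $X(t)$, define $v$ by
\begin{equation}\label{v}
u(y,\tau)=(2d(T-\tau))^{\mu/2}e^{-\mu X(t)}\,v(\xi,t),\qquad \xi=e^{-X(t)}y.
\end{equation}
Thus $v=|\xi|^{-\mu}(1-g)$. If $X$ is differentiable, then
\begin{equation}\label{veq}
v_t=\Delta(v^m/m)+X'\,(\xi\cdot\nabla v+\mu v)+\mu d\,v.
\end{equation}
For $0<\lambda\le\min\{d,\lambda_*\}$ put
\[
\Lambda=2d/\lambda\ge\lambda,\qquad c=c(\lambda)=\lambda+\Lambda-b,\qquad
E_\lambda=e^{-\lambda(s-c(\lambda)t)}.
\]
Then $E_\lambda$ solves $E_t=\cL E$, the function $c(\lambda)$ is decreasing, and
$c+d=\lambda+\Lambda+\mu-2>0$. For $X'=c$, equation \eqref{veq} has a positive,
radially decreasing steady state $f_\lambda<|\xi|^{-\mu}$, which we normalize in
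Lemma~\ref{Lwave}. We ask when
\begin{equation}\label{conv}
\sup_{\xi\in\R^n}\Big|\frac{v(\xi,t)}{f_\lambda(\xi)}-1\Big|\to0
\qquad\mbox{as }t\to\infty.
\end{equation}

\begin{theo}\label{T2}
Let $n\ge3$, $0<m<m_c$ and $0<\lambda\le\min\{d,\lambda_*\}$, and assume
\eqref{data}.

{\rm(i)} If $\lambda<\lambda_*$, then \eqref{conv} holds for some function $X$ if
and only if
\begin{equation}\label{c1}
\lim_{s\to\infty}s^{-1}\log\bH_0(s)=-\lambda.
\end{equation}
In that case $X(t)$ can be taken to be the largest solution of $h(X,t)=1$.

{\rm(ii)} If $\lambda=\lambda_*$, then \eqref{conv} holds for some function $X$ if
and only if
\begin{equation}\label{c2}
\limsup_{s\to\infty}s^{-1}\log\bH_0(s)\le-\lambda_*.
\end{equation}

{\rm(iii)} If $\lambda=\lambda_*$ and $Z_0(z):=e^{\lambda_*z}\bH_0(z)$ grows at
most polynomially, one can take
\begin{equation}\label{X}
X(t)=ct+\frac1{\lambda_*}\log\frac{\kappa\,I(t)}{2\sqrt\pi\,t^{3/2}},\qquad
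I(t)=\int_0^\infty zZ_0(z)e^{-z^2/4t}\,dz.
\end{equation}
Here $\kappa>0$ is a constant, equal to $1$ if $I$ is unbounded.
\end{theo}

Some remarks on this statement and its origin are in order.

\medskip\noindent{\bf 1.} Theorem~\ref{T2} is the counterpart of Bramson's
theorems \cite{B} on the convergence and position of Fisher--KPP fronts. It does
not follow from them: $N(g)$ depends on second derivatives of $H$, the equation
is not uniformly parabolic, and $\|u\|_\infty$ depends on the singular end
$s=-\infty$. We borrow two ideas from the PDE approach to Bramson's results. One
is the use of the Dirichlet heat kernel \cite{HNRR}. The other is matching at a
small power of $t$ ahead of the front with a cosine barrier \cite{NRR}.
Newtonian potentials were used for fast diffusion with $m>m_c$ by Kim and McCann
\cite{KM}.

\medskip\noindent{\bf 2.} The last column of the table reflects the division of
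fronts into pulled, pushmi-pullyu and pushed ones, known for other equations
\cite{AHR,G}. The potential treats all three together, because $\bH_0$ never
decays faster than $e^{-ds}$.

\medskip\noindent{\bf 3.} For $\lambda=\min\{2,d\}$ we have $c=\mu$, and
$f_\lambda$ is a Barenblatt profile. If $m\ge m_*$, it follows from \eqref{k}
that this profile attracts $u$ in the sense of \eqref{conv} exactly when
$\int_{|y|<R}(A|y|^{-\mu}-u_0)\,dy=R^{o(1)}$ as $R\to\infty$.

\medskip\noindent{\bf 4.} There is also a continuum of logarithmic corrections.
By \eqref{v} and \eqref{conv},
\[
\|u(\cdot,\tau)\|_\infty\sim Af_\lambda(0)\,(1-\tau/T)^{\theta(\mu+\lambda)}
\,e^{-\mu(X(t)-ct)}.
\]
Suppose that $\bH_0(s)\sim c_1s^\nu e^{-\lambda s}$ with $c_1>0$. If
$\lambda<\lambda_*$, completing the square in \eqref{h} gives
$h\sim c_1((\Lambda-\lambda)t)^\nu E_\lambda$ for $s=ct+o(t)$. If
$\lambda=\lambda_*$ and $\nu>-2$, then $I(t)\sim Ct^{1+\nu/2}$. So the limit in
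\eqref{rate} exists and is positive for $\theta=\theta(\mu+\lambda)$ and
\begin{equation}\label{sigma}
\sigma=-\frac{\mu\nu}\lambda\quad(\lambda<\lambda_*),\qquad\qquad
\sigma=\frac{\mu(1-\nu)}{2\lambda_*}\quad(\lambda=\lambda_*,\ \nu>-2).
\end{equation}
If $I$ is bounded in (iii), the same holds with $\sigma=3\mu/(2\lambda_*)$.

\medskip\noindent{\bf 5.} {\it Proof of Theorem~\ref{T1}.} Insert
$\bar g(s,0)=A^{-1}e^{\mu s}D(e^s)$ in \eqref{k}. If $m<m_*$ and $l>L$, then
$Z_0$ decays exponentially and $I$ is bounded. In all other cases
$\bH_0\sim c_1s^\nu e^{-\lambda s}$ with $c_1>0$, where
\[
(\lambda,\nu)=(l-\mu,0)\ \mbox{ if }l<n,\qquad (d,1)\ \mbox{ if }l=n,\qquad
(d,0)\ \mbox{ if }l>n.
\]
Remark~4 now gives the table. If only $D\asymp r^{-l}$, the same computations
hold with $\asymp$ in place of $\sim$, and determine $X$ up to a bounded term.
\qed

\section{Auxiliary results}

The kernel of $e^{t\cL}$ is the product of the kernel in \eqref{h} and the heat
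kernel of $S^{n-1}$. Therefore
\begin{equation}\label{mix}
e^{t\cL}w=(1+O(e^{-t}))\,e^{t\cL}\bar w\qquad\mbox{for }w\ge0,\ t\ge1.
\end{equation}
The first lemma shows that $N(g)\le C\bH^2$, which is the KPP structure of
\eqref{H}.

\begin{lem}\label{Lbasic}
{\rm(i)} $|\bH_s|\le C\bH$, and $\bH(s,t')\le C\bH(s,t)$ if $|t-t'|\le1$. The same
holds for $h$.

{\rm(ii)} For $0<\eta\le1$, the functions $g$ and $H$ are uniformly continuous on
$\cC\times[\eta,\infty)$, and $0<g\le C_\eta\bH$ there. For $t\ge1$ we have
$H\asymp\bH$.

{\rm(iii)} If $\bH_0(+\infty)=0$, then $h(s,1)-\bH(s,1)=o(\bH_0(s))$ as
$s\to\infty$.
\end{lem}

\begin{proof}
(i) The first bound follows from $|k'|\le Ck$. Since $g\le\phi(g)\le g/m$, we
have $(\cA/m+\mu d)\bH\le\bH_t\le\cL\bH$, and so
\[
e^{\vartheta(\cA/m+\mu d)}\bH(\cdot,t)\le\bH(\cdot,t+\vartheta)
\le e^{\vartheta\cL}\bH(\cdot,t).
\]
For $0\le\vartheta\le1$ both outer terms are comparable to $\bH(\cdot,t)$ by the
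first bound. The claims for $h$ follow in the same way from \eqref{h}.

(ii) Translations in $(s,t)$ correspond to scalings of \eqref{fd} that preserve
$U$. Hence the interior modulus of continuity of $g$ is uniform. The function $H$
is Lipschitz, because $H$, $\cA H$ and $H_t$ are bounded. The strong maximum
principle gives $g>0$.

Fix $(s,t)$ with $t\ge\eta$. By \eqref{k} and (i),
$\int_{s-2}^{s+2}\bar g(s',t')\,ds'\le C\bH(s,t)$ for $|t'-t|\le1$. By uniform
continuity there is $\eps_\eta>0$ such that $\bH(s,t)\le\eps_\eta$ implies
$g\le1/2$ on $\Omega=[s-1,s+1]\times S^{n-1}\times[t-\eta/2,t]$. On $\Omega$ the
last equation in \eqref{H} can then be read as a linear, uniformly parabolic
equation for $g$ in divergence form with bounded coefficients. Moser's local
bound gives $g(s,\omega,t)\le C_\eta\|g\|_{L^1(\Omega)}\le C_\eta\bH(s,t)$. If
$\bH(s,t)>\eps_\eta$, we simply use $g\le1$.

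The inequality $|y-y'|\le2\max\{|y|,|y'|\}$ gives $H\ge2^{2-n}\bH$. Conversely,
$H(\cdot,t)\le e^{\cL}H(\cdot,t-1)\le C\bH(\cdot,t)$ by \eqref{mix} and (i).

(iii) The difference equals $\int_0^1e^{(1-t)\cL}\,\overline{N(g)}\,dt$. For
$t\le\eta\le1/2$ the kernel of $e^{(1-t)\cL}$ is at most $Ck$ and $N(g)\le Cg$,
so the integrand is at most $C\bH_0$. For $t\ge\eta$ it is at most
$C_\eta\bH_0^2$, by (i) and (ii). The difference is thus at most
$C\eta\bH_0+C_\eta\bH_0^2$, and $\eta$ is arbitrary.
\end{proof}

In the rest of this section $0<\lambda\le\min\{d,\lambda_*\}$ is fixed.

\begin{lem}\label{Lode}
Let $\Psi\in C^2(\R)$ be positive and bounded, with $\Psi(+\infty)=0$ and
\[
\Psi''+(\lambda+\Lambda)\Psi'+2d\,\Psi=\cN,\qquad 0\le\cN\le C\Psi^2.
\]
Then, as $x\to\infty$, $\Psi$ is asymptotic to a positive multiple of
$e^{-\lambda x}$ if $\lambda<\lambda_*$, and of $xe^{-\lambda x}$ if
$\lambda=\lambda_*$.
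\end{lem}

\begin{proof}
The characteristic roots are $-\lambda$ and $-\Lambda$. As $\cN/\Psi\to0$,
Gronwall's lemma gives $\Psi=O(e^{-\lambda'x})$ for every $\lambda'<\lambda$.
Hence $\int_\R(1+|x|)e^{\lambda x}\cN\,dx<\infty$. No nontrivial solution of the
homogeneous equation is bounded, so
\[
\Psi(x)=\int_0^\infty\frac{e^{-\lambda z}-e^{-\Lambda z}}{\Lambda-\lambda}
\,\cN(x-z)\,dz,
\]
where the kernel is read as $ze^{-\lambda z}$ if $\Lambda=\lambda$. In particular
$\cN\not\equiv0$, and dominated convergence finishes the proof.
\end{proof}

The profiles $f_\lambda$ are not new, see \cite{V,DKS,HK}. We include a short
construction because we need their potentials, also for $\lambda=\lambda_*$.

\begin{lem}\label{Lwave}
For $X'=c$, equation \eqref{veq} has a smooth, positive, radially decreasing
steady state $f_\lambda$ such that $G(x):=1-e^{\mu x}f_\lambda(e^x)$ decreases
strictly from $1$ to $0$, and $\Phi:=k*G$ satisfies, as $x\to\infty$,
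\begin{equation}\label{tail}
\Phi(x)\sim e^{-\lambda x}\quad\mbox{if }\lambda<\lambda_*,\qquad\qquad
\Phi(x)\sim xe^{-\lambda x}\quad\mbox{if }\lambda=\lambda_*.
\end{equation}
The pair $g=G(s-ct)$, $H=\Phi(s-ct)$ solves \eqref{H}.
\end{lem}

\begin{proof}
If $\lambda=d$, take $f=(1+|\xi|^2)^{-\mu/2}$. If $\lambda<d$, so that
$\Lambda>2$, let $f$ be the local radial solution with $f(0)=1$, $f'(0)=0$. Then
$Q(x)=(e^{\mu x}f(e^x))^{m-1}-1$ solves
\[
(1+Q)(Q''+bQ'+2dQ)-\tfrac\mu2Q'^2+cQ'=0.
\]
As long as $Q>0$, the function $\rho=-Q'/Q$ satisfies $\rho(-\infty)=2$ and
\[
(1+Q)\rho'=(\rho-\lambda)(\rho-\Lambda)
-Q\,(\rho-2)\big(\tfrac{\mu-2}2\rho+d\big).
\]
The right side is positive at $\rho=\frac12\min\{\lambda,2\}$ and negative at
$\rho=\Lambda$, so $\rho$ stays between these values. Hence $Q$ is global and
positive, and decreases to $0$. Since $c+d>0$, every critical point of $f$ is a
strict maximum, so $f$ decreases.

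Through \eqref{v} with $X=ct$, $f$ defines a solution whose datum satisfies
\eqref{data}, so \eqref{H} holds. Thus
$\Phi''+(\lambda+\Lambda)\Phi'+2d\Phi=N(G)$. Also $G\le C\Phi$, as $G$ decreases.
Lemma~\ref{Lode} gives \eqref{tail} up to a positive factor. We remove the factor
by translating $G$, which amounts to a scaling of $f$.
\end{proof}

If $(H,g)$ and $(H_1,g_1)$ solve \eqref{H}, then $S=H_1-H$ satisfies
\begin{equation}\label{P}
\cP S:=S_t-\cL S-(a-1)\cA S=0,\qquad
a=\int_0^1\phi'\big(g+\vartheta(g_1-g)\big)\,d\vartheta\ge1.
\end{equation}
We have no uniform upper bound for $a$. However, $\cP B\ge0$ whenever
$B_t\ge\cL B$ and $\cA B\le0$. This allows us to carry information from the tail
back to the front.

\begin{lem}\label{Lmatch}
For every large $R$ there is $\ell=\ell(R)$, equal to $R^4$ if
$\lambda=\lambda_*$, with the following property. Let $t_1>\ell$ and
$s_1,x_1\in\R$, put $x=s-s_1-c(t-t_1)$, and let $S$ be one of the two functions
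$\pm(H-\Phi(x+x_1))$. If $S\le0$ for $x=R$, $t_1-\ell\le t\le t_1$, then
\[
S\le3H_{\max}\,e^{-\lambda(x+R)}\qquad\mbox{for }|x|\le R,\ t=t_1.
\]
\end{lem}

\begin{proof}
For $B=e^{-\lambda x}\zeta(x,t)$ we have
\begin{align*}
e^{\lambda x}(B_t-\cL B)&=\zeta_t-\zeta_{xx}-(\Lambda-\lambda)\zeta_x,\\
e^{\lambda x}\cA B&=\zeta_{xx}+(b-2\lambda)\zeta_x-(d-\lambda)(\lambda+\mu-2)\zeta.
\end{align*}
We choose $\delta=\delta(R)>0$ and $\psi:[-R,R]\to[\frac12,1]$ with
\[
\psi''+(\Lambda-\lambda)\psi'\le-\delta\psi,\qquad \cA(e^{-\lambda x}\psi)\le0.
\]
If $\lambda<\lambda_*$, take $\psi=1-\frac12e^{\gamma(x-R)}$ with
$\gamma>|b-2\lambda|$, and $\delta$ small. If $\lambda=\lambda_*$, take
$\psi=\cos((x-R)/2R)$ and $\delta=1/(4R^2)$. In this case $0\le\psi'\le1/(2R)$.
The second inequality then holds for large $R$ if $\lambda<d$, and for all $R$ if
$\lambda=d$, because $b-2d=2-n<0$.

Choose $\ell\ge2\lambda R/\delta$. In the critical case $\ell=R^4$ is admissible
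for large $R$. With
\[
\zeta=H_{\max}\big(e^{-\lambda R}+2e^{\lambda R-\delta(t-t_1+\ell)}\psi(x)\big)
\]
we have $\cP B\ge0$ and $B>0$. Moreover $B\ge H_{\max}\ge S$ for $x=-R$ and for
$t=t_1-\ell$. Hence $S\le B$, and $\zeta\le3H_{\max}e^{-\lambda R}$ at $t=t_1$.
\end{proof}

The last lemma passes from the potential to the solution, up to the origin.

\begin{lem}\label{Lup}
Suppose that, as $t\to\infty$,
\begin{itemize}
\item[\rm(a)] $X(t+\vartheta)-X(t)\to c\vartheta$, locally uniformly in $\vartheta$;
\item[\rm(b)] $H(X(t)+x,\omega,t)\to\Phi(x)$, locally uniformly on $\cC$;
\item[\rm(c)] $\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{s\ge X(t)+R}\bH(s,t)=0$.
\end{itemize}
Then \eqref{conv} holds.
\end{lem}

\begin{proof}
Since $|\xi\cdot\nabla f_\lambda|\le\mu f_\lambda$, we may change $X$ by $o(1)$.
By (a) we may therefore assume that $X$ is smooth and $X'\to c$. Applying $-\cA$
to (b) gives $g(X(t)+x,\omega,t)\to G(x)$ in distributions. By
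Lemma~\ref{Lbasic}(ii) and (c), this convergence is uniform on every set
$\{x\ge x_0\}$. Thus $v/f_\lambda\to1$ uniformly on $\{|\xi|\ge r\}$, for every
$r>0$.

Near the origin we use $p=v^{m-1}$, which solves
\[
p_t=p\Delta p-\tfrac\mu2|\nabla p|^2+X'(\xi\cdot\nabla p-2p)-2dp.
\]
Let $p_0=f_\lambda(0)^{m-1}$ and $0<\eps<p_0/2$, and fix $\alpha_1>1$ with
$n\alpha_1\ge c+d+2$. Choose $r$ so small that $\alpha_1r^2\le\eps$ and
$|f_\lambda^{m-1}-p_0|<\eps$ for $|\xi|\le r$. Choose $t_0$ so that, for
$t\ge t_0$,
\[
|p-p_0|<\eps\ \mbox{ on }|\xi|=r,\qquad \tfrac12(c+d)\le X'+d\le c+d+1.
\]
Comparison in the ball $|\xi|\le r$ gives $p\le p_0+\eps+Ce^{-(c+d)t}$.

For the lower bound, note that $\alpha(t)|\xi|^2+\beta(t)$ is a subsolution if
\[
\alpha'\le2d\alpha(\alpha-1),\qquad \beta'\le2(n\alpha-X'-d)\beta.
\]
As $g>0$ and $v$ is bounded, $p(\xi,t_0)>|\xi|^2$ on the closed ball. So we can
start below $p$, with $1<\alpha(t_0)<\alpha_1$ and $0<\beta(t_0)<p_0-2\eps$.
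First raise $\alpha$ to $\alpha_1$ in finite time, while $\beta$ decays at a
large exponential rate. Then keep $\alpha=\alpha_1$, raise $\beta$ to $p_0-2\eps$
with $\beta'=\beta$, and keep it there. This subsolution never exceeds $p_0-\eps$
on $|\xi|=r$. Hence $p\ge p_0-2\eps$ in the ball for large $t$. As $\eps$ is
arbitrary, \eqref{conv} follows.
\end{proof}

\section{Convergence to the noncritical profiles}

In this section $\lambda<\lambda_*$ and \eqref{c1} holds. Then
\begin{equation}\label{hE}
h\le C_{\lambda'}E_{\lambda'}\qquad\mbox{for every }\lambda'\in(0,\lambda).
\end{equation}
Put $s=\gamma t$ and $s'=zt$ in \eqref{h}. The integrand, multiplied by
$e^{2dt}$, is
\begin{equation}\label{lap}
\exp\Big\{t\Big[2d-\tfrac14(\gamma+b-z)^2-\lambda z_++o(1)(1+|z|)\Big]\Big\}.
\end{equation}
Let $\gamma$ range over a compact subset of $(2\lambda-b,\infty)$, an interval
that contains $c$. The main part of the exponent is uniformly concave in $z$,
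with maximum $\lambda(c-\gamma)$ at $z=\gamma+b-2\lambda>0$. The integral
concentrates exponentially at this point. Differentiating under the integral
sign, we get uniformly in $\gamma$
\begin{equation}\label{lin}
t^{-1}\log h\to\lambda(c-\gamma),\qquad h_s/h\to-\lambda,\qquad
h_t/h\to\lambda c.
\end{equation}
By \eqref{hE} and \eqref{lin}, the largest root $X(t)$ of $h(\cdot,t)=1$ is
defined and smooth for large $t$. It satisfies $X'\to c$, and
$h(X(t)+x,t)\to e^{-\lambda x}$ locally uniformly. Moreover
$h\le e^{-\lambda(s-X(t))/2}$ for $X(t)\le s\le(c+1)t$, and $h\to0$ uniformly for
$s\ge(c+1)t$. So conditions (a) and (c) of Lemma~\ref{Lup} hold.

\begin{lem}\label{Ledge}
Fix $q\in(1,2)$ with $q\lambda^2<2d$. For every $\eps>0$ there are $C_\eps$ and
$t_\eps$ such that
\[
|H-h|\le\eps h+C_\eps h^q\qquad\mbox{for }X(t)\le s\le(c+1)t,\ t\ge t_\eps.
\]
\end{lem}

\begin{proof}
By \eqref{mix} it suffices to bound $W=e^{t\cL}H_0-H\ge0$. For $t\ge1$,
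\[
W_t-\cL W=N(g)\le C\min\{1,h^2\}\le Ch^q.
\]
Every positive solution of $E_t=\cL E$ satisfies
\begin{equation}\label{power}
(\partial_t-\cL)E^q=(q-1)\big(2d-q|\nabla\log E|^2\big)E^q.
\end{equation}
Using this for $E=E_{\lambda'}$, together with \eqref{hE} and \eqref{mix}, we get
for $t\ge2$
\[
W\le Ce^{(t-1)\cL}\,\bar W(\cdot,1)+C_{\lambda'}E_{\lambda'}^q.
\]
On the line $s=(c+1)t$ the first term is $o(h)$, by Lemma~\ref{Lbasic}(iii) and
the concentration in \eqref{lap}. The second is $o(h)$ if $\lambda'$ is close to
$\lambda$, since $h=e^{-\lambda t+o(t)}$ there. Hence $W\le\eps h$ on this line
for large $t$.

On $s=X(t)$ we have $W\le C$ and $h=1$. Between the two curves,
$(\partial_t-\cL)h^q\ge\delta h^q$ for large $t$ and some $\delta>0$, by
\eqref{lin} and \eqref{power}. So for large $t_\eps$ and then large $C_\eps$, the
function $\eps h+C_\eps h^q$ is a supersolution that dominates $W$ on the
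parabolic boundary.
\end{proof}

\begin{prop}\label{P1}
If $\lambda<\lambda_*$ and \eqref{c1} holds, then \eqref{conv} holds with this $X$.
\end{prop}

\begin{proof}
Let $\eps>0$ and $s_1=X(t_1)$. By Lemma~\ref{Ledge}, \eqref{tail} and $X'\to c$,
for each large fixed $R$ and all large $t_1$ we have
\begin{equation}\label{trap}
\Phi(R+\eps)\le H\le\Phi(R-\eps)\qquad
\mbox{for }s=s_1+c(t-t_1)+R,\quad t_1-\ell(R)\le t\le t_1.
\end{equation}
Lemma~\ref{Lmatch} gives, for $|x|\le R$,
\begin{equation}\label{trap2}
\Phi(x+\eps)-Ce^{-\lambda(x+R)}\le H(X(t_1)+x,\omega,t_1)
\le\Phi(x-\eps)+Ce^{-\lambda(x+R)}.
\end{equation}
Letting $t_1\to\infty$, then $R\to\infty$, then $\eps\to0$, we obtain condition
(b) of Lemma~\ref{Lup}.
\end{proof}

\section{Convergence to the critical profile}

In this section $\lambda=\lambda_*\le d$. We first assume that
$Z_0(z)\le C(1+|z|)^\nu$ for some $\nu\ge0$. The function
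$Z(x,\omega,t)=e^{\lambda x}H(x+ct,\omega,t)$ solves
\[
Z_t=\Delta_{\cC}Z-F,\qquad F=e^{\lambda x}N(g)\ge0,\qquad \bZ(\cdot,0)=Z_0.
\]
We have $Z+F\le Ce^{\lambda x}$ and $\bZ\le C(1+|x|+t)^\nu$. By
Lemma~\ref{Lbasic}(ii),
\begin{equation}\label{F}
F\le C\bH\bZ\le C\bZ,\qquad F\le Ct^{2\nu}e^{-\lambda|x|/2}\qquad\mbox{for }t\ge1.
\end{equation}
Call a quantity \emph{negligible} if it decays faster than every power of $t$.
The function $I$ is positive, increasing and polynomially bounded. The range
$z>\sqrt t\log t$ contributes negligibly to $I$ and $I'$, so
\begin{equation}\label{I}
0\le I'/I\le Ct^{-1}\log^2t\qquad\mbox{for }t\ge3.
\end{equation}
Put $M(t)=I(t)/(2\sqrt\pi\,t^{3/2})$. We use the Dirichlet heat kernel of the
half-line $x>0$, extended as an odd function of $z$:
\begin{equation}\label{Gam}
\Gamma_t(x,z)=\frac{e^{-(x^2+z^2)/4t}}{\sqrt{\pi t}}\sinh\frac{xz}{2t},\qquad
|\Gamma_t(x,z)|\le\frac{x|z|}{2\sqrt\pi\,t^{3/2}}\,e^{-(x-|z|)^2/4t}.
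\end{equation}

\begin{lem}\label{LJ}
For $t\ge3$ we have $\bZ(x,t)\le CM(t)\log^4t$ if $|x|\le\log^2t$, and
\[
J(t):=\int_\R|z|\,\bar F(z,t)\,dz\le CM(t)\log^8t.
\]
\end{lem}

\begin{proof}
Fix $t$ and let $\rho=\log^2t$. The function $\bZ$ is a subsolution of the heat
equation, and $\bZ(-\rho,\cdot)\le Ce^{-\lambda\rho}$. Hence, for $|x|\le\rho$,
\begin{align*}
\bZ(x,t)&\le Ce^{-\lambda\rho}+\int_{-\rho}^\infty\Gamma_t(x+\rho,z+\rho)Z_0(z)\,dz\\
&\le Ce^{-\lambda\rho}+C\rho\,t^{-3/2}\int_{-\rho}^\infty(z+\rho)
e^{-(x-z)^2/4t}Z_0(z)\,dz.
\end{align*}
The first term and the range $z>\sqrt t\log t$ are negligible. On the remaining
range $e^{-(x-z)^2/4t}\le Ce^{-z^2/4t}$, so the integral is at most
$C\rho I(t)$. This proves the first claim. For the second, use $F\le C\bZ$ if
$|z|\le\rho$, and the last bound in \eqref{F} otherwise.
\end{proof}

\begin{lem}\label{LZ}
There is $\kappa>0$, equal to $1$ if $I$ is unbounded, such that
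$Z(x,\omega,t)\sim\kappa xM(t)$ as $t\to\infty$, uniformly for
$t^{1/6}\le x\le t^{1/4}$ and $\omega\in S^{n-1}$.
\end{lem}

\begin{proof}
\emph{Step 1: the mean value.} Let $V=e^{\partial_x^2}Z_0-\bZ(\cdot,1)$. By
Lemma~\ref{Lbasic}, $0\le V\le CZ_0$ and $V=o(Z_0)$ at $+\infty$. The odd part of
Duhamel's formula on the whole line reads
\begin{multline}\label{odd}
\bZ(x,t)-\bZ(-x,t)=\int_\R\Gamma_t(x,z)Z_0\,dz-\int_\R\Gamma_{t-1}(x,z)V\,dz\\
-\int_1^t\!\!\int_\R\Gamma_{t-t'}(x,z)\bar F(z,t')\,dz\,dt'.
\end{multline}
The term $\bZ(-x,t)$ is negligible. In the first two integrals only
$|z|\le\sqrt t\log t$ matters, and there both kernels are asymptotic to
$xz\,e^{-z^2/4t}/(2\sqrt\pi\,t^{3/2})$. Together these two terms equal
\[
\frac x{2\sqrt\pi\,t^{3/2}}\Big(\int_\R z\,(Z_0-V)\,e^{-z^2/4t}\,dz+o(I(t))\Big).
\]
In the double integral, consider first $t'\ge t/2$. The range $|z|\ge x/2$ is
negligible by \eqref{F}. By \eqref{Gam} and Lemma~\ref{LJ}, the range
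$|z|\le x/2$ contributes at most
\[
C\sup_{[t/2,t]}J\int_0^\infty x\vartheta^{-3/2}e^{-x^2/16\vartheta}\,d\vartheta
\le CM(t)\log^8t=o(xM(t)).
\]
For $t'\le t/2$, the function $2\sqrt\pi\,t^{3/2}x^{-1}\Gamma_{t-t'}(x,z)$ is
bounded by $C|z|$ and tends to $z$ for fixed $(z,t')$. Also
$J(t')\le Ct'^{-5/4}I(t')$ for $t'\ge1$.

If $I$ is unbounded, it follows that $\int_1^tJ=o(I(t))$. The contributions of
$V$ and of $z<0$ are also $o(I(t))$, so $\bZ\sim xM$. If $I$ is bounded, then $J$
is integrable. Dominated convergence gives $\bZ=(\kappa+o(1))xM$, where
\begin{equation}\label{kap}
\kappa I(\infty)=\int_\R z(Z_0-V)\,dz-\int_1^\infty\!\!\int_\R z\bar F\,dz\,dt
=\lim_{t\to\infty}\int_\R z\bZ(z,t)\,dz.
\end{equation}

\emph{Step 2: positivity of $\kappa$ when $I$ is bounded.} By Lemma~\ref{LJ} and
$Z\le Ce^{\lambda z}$, the range $z<0$ contributes nothing to the last limit. For
$z>0$ put $\eta=z/\sqrt t$ and $\chi=z-\sqrt z-\eps t^{1/4}e^{-\eta}$. If
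$\eps>0$ is small, then
\[
\chi_t+\chi_{zz}=t^{-3/4}\Big(\tfrac14\eta^{-3/2}
-\eps\big(\tfrac54+\tfrac\eta2\big)e^{-\eta}\Big)\ge0.
\]
The same inequality holds in distributions for $\chi_+$, extended by zero to
$z\le0$. For $t\ge1$ the support of $\chi_+$ lies in $\{z\ge\eps t^{1/4}/e\}$,
where $\bar F\le Ct^{-2}\bZ$ by \eqref{F}. Since $\int(1+|z|)\bZ\,dz$ is locally
bounded in $t$, we may test the equation with $\chi_+$ and get
\[
\frac d{dt}\int\chi_+\bZ\,dz\ge-Ct^{-2}\int\chi_+\bZ\,dz.
\]
So $\int_0^\infty z\bZ\,dz\ge\int\chi_+\bZ\,dz$ stays above a positive constant,
and $\kappa>0$ by \eqref{kap}.

\emph{Step 3: the angular variable.} Apply Duhamel's formula to $Z$ and $\bZ$ on
$[t-t^{1/6},t]$. For $x\ge t^{1/6}$ the source terms are negligible by
\eqref{F}. Hence \eqref{mix} gives $Z=(1+o(1))\bZ$ up to a negligible error.
\end{proof}

\begin{prop}\label{P2}
If $Z_0$ grows at most polynomially, then \eqref{conv} holds with $X$ as in
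\eqref{X}.
\end{prop}

\begin{proof}
The function $Y=X-ct=\lambda^{-1}\log(\kappa M)$ is $O(\log t)$, and
$Y'=O(t^{-1}\log^2t)$ by \eqref{I}. This gives (a) in Lemma~\ref{Lup}. Let
$R=t_1^{1/5}$ and $s_1=X(t_1)$. For $t_1-R^4\le t\le t_1$ we have
$Y(t)-Y(t_1)\to0$. So on the line $s-ct=R+Y(t_1)$, Lemma~\ref{LZ} gives
\[
H\sim\kappa M(t)\,(R+Y(t_1))\,e^{-\lambda(R+Y(t_1))}\sim Re^{-\lambda R}.
\]
Hence \eqref{trap}, and therefore \eqref{trap2}, holds for each $\eps>0$ and all
large $t_1$. For $s\ge X(t_1)+R$, the polynomial bound on $\bZ$ shows that
$\bH(s,t_1)\to0$ uniformly. This proves (b) and (c).
\end{proof}

We now drop the growth condition on $Z_0$. Instead of locating the front, we
compare the solution with its own translates.

\begin{lem}\label{Lslide}
Assume \eqref{c2}. Let $\eps>0$, $\vartheta\in\R$, let $O$ be a rotation, and put
$H_1(s,\omega,t)=H(s+c\vartheta+\eps,O\omega,t+\vartheta)$. Then there are
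$C,\delta,\gamma>0$ such that
\[
H_1-H\le Ce^{-\delta t-\gamma(s-ct)}\qquad\mbox{for }t\ge t_*:=|\vartheta|+1.
\]
\end{lem}

\begin{proof}
Take $\lambda_j\uparrow\lambda$ with $\lambda_j<\lambda$, and put
\[
\delta_j=\lambda_j(c(\lambda_j)-c)>0,\qquad
B_j=e^{-\delta_jt}\sqrt{HE_{\lambda_j}}
=\sqrt H\,e^{-\delta_jt/2-\lambda_j(s-ct)/2}.
\]
Then $\delta_j\to0$. It suffices to show that $\Theta_j=(H_1-H)/B_j$ is bounded
above for some $j$. Suppose it is not.

Let $\cP$ be as in \eqref{P}. The power series of $\phi$ gives
$a\ge\phi(g)/g+g_1/\mu$, so $\cP H=ag-\phi(g)\ge gg_1/\mu$. Also
$\cP E_{\lambda_j}\ge0$, since $\lambda_j\le d$. Hence
\begin{equation}\label{PB}
\frac{\cP B_j}{B_j}\ge-\delta_j+\frac{gg_1}{2\mu H}
+\frac14\Big|\nabla\log\frac H{E_{\lambda_j}}\Big|^2,\qquad
\cQ_j\Theta_j=-\frac{\cP B_j}{B_j}\,\Theta_j,
\end{equation}
where $\cQ_j=\partial_t-a(\Delta_{\cC}+b\partial_s+2\nabla\log B_j\cdot\nabla)$.

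By Lemma~\ref{Lbasic}, $H_1\asymp H\asymp\bH$ for $t\ge t_*$. By \eqref{c2}, the
bound \eqref{hE} still holds. So $\Theta_j\to0$ as $|s|\to\infty$, locally
uniformly in $t$. Thus there is a point $P_j=(s_j,\omega_j,t_j)$, with
$t_j\ge t_*+j$, at which $\Theta_j$ attains a positive maximum over
$\cC\times[t_*,t_j]$. At this point $\cP B_j\le0$, so $(gg_1)(P_j)\to0$ by
\eqref{PB}.

Translate $(s_j,t_j)$ to $(0,0)$ and pass to a subsequence. The translates of $g$
and $g_1$ converge locally uniformly to nonnegative solutions of the last
equation in \eqref{H}. One of the limits has a zero at time $0$. Near its zeros
the equation is uniformly parabolic, so by the strong maximum principle this
limit vanishes identically at time $0$. By \eqref{k}, $H(P_j)\to0$.

Lemma~\ref{Lbasic} now shows that, locally uniformly, $a\to1$ and
$N(g)/H(P_j)\to0$, while $H/H(P_j)$ stays between positive constants. By interior
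estimates, a subsequence of $H/H(P_j)$ converges, together with its spatial
gradient, to a positive solution $H_\infty$ of $E_t=\cL E$ on $\cC\times\R$. So
$\cQ_j$ converges to a parabolic operator $\cQ$ with smooth coefficients.

For $t\le0$, the function $w_j=1-(\Theta_j)_+/\Theta_j(P_j)$ takes values in
$[0,1]$ and vanishes at $P_j$. Let $w$ be the lower relaxed limit of the $w_j$,
that is, the lower limit taken jointly in $j$ and in the point. By \eqref{PB} and
the stability of viscosity supersolutions \cite[Section~6]{CIL},
\[
\cQ w\ge\tfrac14(1-w)\,|\nabla\log(H_\infty/E_\lambda)|^2\ge0
\qquad\mbox{on }\cC\times(-\infty,0].
\]
Since $w\ge0$ has a zero at time $0$, the strong maximum principle gives
$w\equiv0$. (Its proof by smooth barriers applies to viscosity supersolutions.)
So $H_\infty/E_\lambda$ depends only on $t$ for $t<0$. It is then constant, as
both functions solve $E_t=\cL E$. But this implies that
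$H_1/H\to e^{-\lambda\eps}<1$ locally uniformly for $t<-|\vartheta|$. Hence $w=1$
there, a contradiction.
\end{proof}

\begin{prop}\label{P3}
Assume \eqref{c2}, and let $X(t)$ be the largest root of $\bH(\cdot,t)=\Phi(0)$.
Then \eqref{conv} holds.
\end{prop}

\begin{proof}
The root exists, since $\bH(-\infty,t)=H_{\max}$ and $\bH(+\infty,t)=0$. The
solution with datum $\min\{\|u_0\|_\infty,A|y|^{-\mu}\}$ has a smaller potential,
and Proposition~\ref{P2} applies to it. Hence $X(t)\ge ct-C\log t$.

Let $t_j\to\infty$. Along a subsequence, the translates of $H$ and $g$ by
$(X(t_j),t_j)$ converge locally uniformly to a solution $(H_\infty,g_\infty)$ of
\eqref{H}. By Lemma~\ref{Lslide},
\[
H_\infty(s+c\vartheta+\eps,O\omega,t+\vartheta)\le H_\infty(s,\omega,t)
\qquad\mbox{for all }\eps>0,\ \vartheta,\ O.
\]
So $H_\infty=\Psi(s-ct)$, where $\Psi$ is nonincreasing and $\Psi(0)=\Phi(0)$.
Lemma~\ref{Lbasic} gives $\Psi>0$ and $g_\infty\le C\Psi$.

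The constant $\Psi(+\infty)<H_{\max}$ solves \eqref{H}. Constant solutions
satisfy $\phi(g)=g/m$, so $g\in\{0,1\}$ by strict convexity. Therefore
$\Psi(+\infty)=0$. By Lemma~\ref{Lode} there is $x_0$ with
$\Psi(x)\sim\Phi(x+x_0)$ as $x\to\infty$. Apply Lemma~\ref{Lmatch} with
$t_1=t_j$, $s_1=X(t_j)$, $x_1=x_0\pm\eps$ and a large fixed $R$, as in
Proposition~\ref{P1}. This gives $\Psi=\Phi(\cdot+x_0)$, and $x_0=0$ because
$\Phi$ is strictly decreasing. Consequently
\begin{equation}\label{loc}
H(X(t)+x,\omega,t+\vartheta)\to\Phi(x-c\vartheta)
\qquad\mbox{locally uniformly in }(x,\omega,\vartheta).
\end{equation}
Finally, use Lemma~\ref{Lslide} with $\eps=1$, $\vartheta=0$ and $O$ the
identity, and sum a geometric series. This gives $\bH(s+i,t)\le\bH(s,t)+o(1)$,
uniformly for integers $i\ge0$ and $s\ge ct-C\log t$. Together with \eqref{loc},
it yields (a), (b) and (c) of Lemma~\ref{Lup}.
\end{proof}

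\section{Necessity and proof of Theorem~\ref{T2}}

\begin{prop}\label{P4}
Suppose that \eqref{conv} holds for some function $X$. Then \eqref{c1} holds if
$\lambda<\lambda_*$, and \eqref{c2} holds if $\lambda=\lambda_*$.
\end{prop}

\begin{proof}
By \eqref{conv}, $g(X(t)+x,\omega,t)\to G(x)$ uniformly on $\cC$. From \eqref{H}
and \eqref{k} we get $\bH(X(t)+\cdot,t)\to\Phi$ and $\bH_t+c\bH_s\to0$ uniformly.
As $\Phi$ is strictly decreasing, $X(t+\vartheta)-X(t)\to c\vartheta$ uniformly
for $\vartheta\in[0,1]$. Thus $X(t)=ct+o(t)$.

Fix $\lambda'\in(0,\lambda)$ and $\eps>0$, and put
\[
x=s-c(\lambda')t,\qquad \beta=\tfrac12(\lambda'+2d/\lambda'),\qquad
\gamma=\beta-\lambda'=\sqrt{\beta^2-2d}>0.
\]
Since $c(\lambda')>c$, we have $g\to0$ uniformly for $x\ge0$. So
$N(g)\le Cg\bH\le\eps\bH$ for $x\ge0$ and $t\ge t_0$. In this region
$e^{\beta x+(\gamma^2+\eps)t}\bH$ is a supersolution of the heat equation in
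$(x,t)$. Evaluating it at $x=1$ and using Lemma~\ref{Lbasic}(i), we find
\[
Ce^{(\gamma^2+\eps)t}\ge\int_{2\gamma t}^{2\gamma t+1}
\Gamma_{t-t_0}(1,z)\,e^{\beta z}\bH_0(z)\,dz
\ge e^{(2\beta\gamma-\gamma^2+o(1))t}\,\bH_0(2\gamma t).
\]
Hence $\log\bH_0(2\gamma t)\le-2\gamma\lambda't+(\eps+o(1))t$. Letting $\eps\to0$
and then $\lambda'\to\lambda$, we obtain
$\limsup_{s\to\infty}s^{-1}\log\bH_0(s)\le-\lambda$. This settles the critical case.

Now let $\lambda<\lambda_*$, and suppose that
$\bH_0(s_j)\le e^{-(\lambda+2\delta)s_j}$ for some $\delta>0$ and $s_j\to\infty$.
By Lemma~\ref{Lbasic}(i), $\bH_0(s)\le e^{-(\lambda+\delta)s}$ when $s/s_j$ is in
a fixed neighbourhood of $1$. Put $t_j=s_j/(\Lambda-\lambda)$. By the first part
of the proof, \eqref{lap} with $\gamma=c$ is an upper bound for the integrand of
$h(ct_j,t_j)$. The main part of its exponent is negative except at
$z=\Lambda-\lambda$, and near that point we gain the factor $e^{-\delta zt_j}$.
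So $h(ct_j,t_j)$ is exponentially small. Since $X(t_j)=ct_j+o(t_j)$ and
$|h_s|\le Ch$, we get $\bH(X(t_j),t_j)\to0$. This contradicts $\Phi(0)>0$.
\end{proof}

Part (i) of Theorem~\ref{T2} follows from Propositions~\ref{P1} and \ref{P4},
part (ii) from Propositions~\ref{P3} and \ref{P4}, and part (iii) is
Proposition~\ref{P2}.

\section{Comments and open problems}

\noindent{\bf 1.} For $m=(n-2)/(n+2)$, equation \eqref{fd} describes the
conformally flat Yamabe flow, and $U$ is the shrinking cylinder. The three rows
of the table then correspond to $n>6$, $n=6$ and $n<6$. For $n>6$, the profile
$f_{\lambda_*}$ is the soliton at the endpoint of the parameter range treated in
\cite{DKS}.

\medskip\noindent{\bf 2.} The inequality $u_0\le A|y|^{-\mu}$ cannot simply be
omitted, since solutions with the same tail may then survive past $T$
\cite{DS,DKS}. We do not know how far it can be weakened.

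\medskip\noindent{\bf 3.} When $I$ is bounded, the constant $\kappa$ depends on
the whole evolution through \eqref{kap}, and we have no closed formula for it.
We also have no explicit $X$ under \eqref{c2} when $Z_0$ is not polynomially
bounded.

\medskip\noindent{\bf 4.} We have not studied the speed of convergence in
\eqref{conv}, the range $m\le0$, or gaps for which $\bH_0$ decays more slowly
than every exponential.

\bigskip\noindent{\bf Key words:} Fast diffusion, extinction rate, self-similar
profile, Newtonian potential, KPP front, logarithmic correction.

\medskip\noindent{\bf MSC 2020:} 35K67, 35B40, 35C06.

\end{document}
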